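\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}

\title{\bf The critical exponent for flocking\\ in switching directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Groups of animals, vehicles or processors can come to agree although each member only averages its state with those of a few others. This remains true when attention is one-way and changes with time, provided the network is connected often enough and its links do not fade~\cite{JLM,Moreau}. In a flock the links do fade, because birds that disagree drift apart.

Cucker and Smale~\cite{CS} modeled this effect by letting influence decay with distance. Consider $k$ birds with positions $x_i$ and velocities $v_i$ in a Euclidean space $\E$. Let $\chi_{ij}(t)\in[0,1]$ measure the attention that bird $i$ pays to bird $j$. With time step $h$, and with $t$ counting steps, the system is
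\begin{equation}\label{D}\tag{D}
\begin{aligned}
x_i(t+1)&=x_i(t)+hv_i(t),\\
v_i(t+1)&=v_i(t)+h\sum_{j\ne i}\chi_{ij}(t)\,\psi(\|x_i(t)-x_j(t)\|)\,(v_j(t)-v_i(t)).
\end{aligned}
\end{equation}
Its continuous counterpart is
\begin{equation}\label{C}\tag{C}
x_i'=v_i,\qquad v_i'=\sum_{j\ne i}\chi_{ij}(t)\,\psi(\|x_i-x_j\|)\,(v_j-v_i).
\end{equation}
We take $\psi$ Lipschitz and nonincreasing, with
\[
\frac{K_0}{(1+r)^\alpha}\le\psi(r)\le\frac{K}{(1+r)^\alpha}
\]
for some $K\ge K_0>0$ and $\alpha\ge0$. This includes the kernel $(1+r^2)^{-\beta}$ of~\cite{CS}, with $\alpha=2\beta$.

When all the $\chi_{ij}$ equal $1$, flocking occurs from every initial state if $\alpha\le1$ and may fail if $\alpha>1$~\cite{CS,HL}. One says that the \emph{critical exponent} is $1$. For hierarchical flocks in discrete time Shen~\cite{Shen} needed a bound on $\alpha$ of order $1/k$. Cucker and Dong~\cite{CD09} showed that this restriction came from the proof and that the critical exponent is again $1$.

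Whether the same is true of more general directed networks has been a recurring question since. On a fixed digraph it is true on the line~\cite{HLZ} and for group hierarchies~\cite{ZXZ}, while the general results require $\alpha$ to be less than the inverse of a depth of the graph~\cite{Cotil,DQ}. Switching digraphs were studied in~\cite{LHX,LX} for flocks with a leader, in~\cite{CD19} without one, and in~\cite{DHJK} under random switching. In these papers the admissible exponent tends to zero as the flock grows. As far as we know, no result for general switching goes beyond $\alpha=1/(k-1)$, the value given by the usual estimate for products of stochastic matrices, and no example of failure with $\alpha<1$ was known.

We answer the question for switching networks: the dependence on $k$ is real. Theorems~\ref{th:disc} and~\ref{th:cont} make the following statement precise.

\medskip\noindent
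{\bf Main result}\quad
{\sl Under switching directed interactions, the critical exponent of a flock of $k\ge4$ birds lies between $\frac1{k-2}$ and $\frac1{k-3}$. For flocks with a leader it is within $(k-3)^{-3}$ of $\frac1{k-3}$, and for a leader with three followers it equals $\frac{\sqrt5-1}{2}$. This holds in every dimension, in discrete and in continuous time.}
\medskip

Our counterexamples rest on the way Cucker and Mordecki~\cite{CM} handle noise. A perturbation bounded by a small multiple of the disagreement is absorbed by the contraction, so a tight group nearly aligns, down to the level of the noise. A first exit argument then shows that the group stays tight. We regard the pull of a distant leader as noise acting on one bird. The small disagreement it leaves is a weaker noise for a second bird, and so on, until what reaches the last bird is summable in time.

The convergence proofs end with a self-bounding inequality as in~\cite{CS,CM}. They also use two standard tools, namely the growth of sets along a rooted graph (cf.~\cite{Moreau}) and convex functions along the adjoint dynamics (cf.~\cite{TN}). The improvement comes from the triangle inequality, which limits how weak and strong links can be arranged.

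\section{Some preliminaries}

\subsection{Switching signals}

An arc $i\to j$ means that $i$ listens to $j$. A digraph is \emph{rooted} if some vertex, a \emph{root}, can be reached from all the others. We call $\chi=(\chi_{ij})$ a \emph{signal}, and assume it measurable in continuous time.

\begin{definition}
A signal is \emph{jointly rooted} if there are $\tau,\nu>0$ such that, for every $t$, the arcs $i\to j$ with $\sum_{t\le s<t+\tau}\chi_{ij}(s)\ge\nu$ form a rooted digraph. In continuous time the sum is an integral. The signal \emph{has a leader} if, in addition, one bird never listens to any other. We label this bird $0$ and call the rest \emph{followers}.
\end{definition}

\subsection{Flocking}

Put $V(t)=\max_{i,j}\|v_i(t)-v_j(t)\|$. In discrete time we always assume $hkK\le1$. Each new velocity is then a convex combination of the old ones, so $V$ is nonincreasing. It is nonincreasing for~\eqref{C} too.

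\begin{definition}
A solution \emph{flocks} if the distances between birds stay bounded and $V(t)\to0$ exponentially fast.
\end{definition}

\subsection{A few constants}

For $k\ge4$ let $\mu_k$ be the positive root of
\[
\mu^2+(k-3)\mu=1.
\]
Then $\mu_4=\frac{\sqrt5-1}2$, $\mu_k>\frac1{k-2}$, and
\[
0<\frac1{k-3}-\mu_k=\frac{\mu_k^2}{k-3}<\frac1{(k-3)^3}.
\]
The letters $c$ and $C$ stand for positive constants that may change from line to line. In the convergence proofs they may depend on the parameters of the model, on $\tau$ and $\nu$, and on the initial state. We write $a_+=\max\{a,0\}$.

\section{Discrete time}

\subsection{Statement of the result}

\begin{theorem}\label{th:disc}
Consider the system~\eqref{D} with $k\ge4$ and $hkK\le1$.
\begin{description}
\item[(i)] If $\alpha\le\frac1{k-2}$, every solution flocks, for every jointly rooted signal.
\item[(ii)] If $\alpha\le\mu_k$, every solution flocks, for every signal with a leader.
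\item[(iii)] If $\alpha>\min\{\frac1{k-3},\mu_4\}$, there are a signal with a leader and a solution such that $V(t)\ge V(0)/2>0$ for all $t$. The signal takes values in $\{0,1\}$, its digraph is rooted at every time, and the least time between switches can be made as large as desired.
\end{description}
\end{theorem}

\begin{remark}
For $0<\alpha<1$ and $k\ge4$ the theorem can be read as a limit on the size of a flock. Flocking is guaranteed if $k\le2+1/\alpha$ and, with a leader, if $k\le3+1/\alpha-\alpha$. It can fail once $k>3+1/\alpha$. For instance, when $\alpha=2/5$ a leader always gathers four followers but may lose five.
\end{remark}

\begin{remark}
The theorem determines the critical exponent asymptotically, and exactly for four birds with a leader. In the other cases we do not close the gap between the two bounds. Our examples switch infinitely often, so they do not decide the question for a fixed digraph.
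\end{remark}

\subsection{Contraction over long periods}\label{sec:contr}

In this subsection $\alpha<1$, and a jointly rooted signal and a solution are fixed. Choose an offset $t_*\in[0,\tau)$ and write $x[s]=x(t_*+s\tau)$, and likewise for other quantities. Then $v[s+1]=W_sv[s]$ for a stochastic matrix $W_s$. Let $\Gamma_s$ be the rooted digraph of the corresponding window, and put $\omega_{ij}[s]=(1+\|x_i[s]-x_j[s]\|)^{-\alpha}$. No constant below depends on $t_*$.

\begin{lemma}\label{lem:sample}
Distances between birds change by at most $C$ during a window. Moreover $(W_s)_{ii}\ge c$ and $(W_s)_{ij}\le C\omega_{ij}[s]$ for all $i,j$, and $(W_s)_{ij}\ge c\,\omega_{ij}[s]$ for each arc $i\to j$ of $\Gamma_s$.
\end{lemma}

\begin{proof}
The first claim follows from $V(t)\le V(0)$. The matrix $W_s$ is the transition matrix of a Markov chain that runs backwards through the window. At each step it jumps from $i$ to $j$ with probability $h\chi_{ij}\psi(\|x_i-x_j\|)$, and it stays put with probability at least $1/k$. Paths with at most one jump give the lower bounds.

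For the upper bound we may assume $x_i[s]\ne x_j[s]$. Project the flock on the line through these points and cut at the largest gap between them. This separates $i$ from $j$ by a partition whose parts are at distance at least $\|x_i[s]-x_j[s]\|/k$. To go from $i$ to $j$ the chain must jump from one part to the other.
\end{proof}

We treat two cases together. In the \emph{general case}, $F$ is the set of all birds and $\widehat V=V$. In the \emph{leader case}, $F$ is the set of followers and $\widehat V=\max_i\|v_i-v_0\|$. In both, $\widehat V$ is nonincreasing and $\widehat V\le V\le2\widehat V$. Let $V_F$ be the diameter of the set of velocities in $F$.

Let $\rho\le R$, with $\rho=R$ in the general case. A period of time is \emph{controlled} if, throughout it, $1+\|x_i-x_j\|$ is at most $\rho$ for $i,j\in F$ and at most $R$ for all $i,j$. Put
\[
\e=\rho^{-\alpha},\qquad \e_0=R^{-\alpha}\le\e .
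\]
For the rest of the subsection all times lie in a controlled period.

Fix a final index $S$ and birds $i\ne j$, with $j=0$ in the leader case. Define row vectors by $z_0=e_i-e_j$ and $z_{r+1}=z_rW_{S-r-1}$. The positive and negative parts $z_r^\pm$ have the same total mass $N_r\le1$. Since $v_i[S]-v_j[S]=\sum_lz_r(l)v_l[S-r]$,
\begin{equation}\label{eq:dual}
\|v_i[S]-v_j[S]\|\le N_r\widehat V[S-r].
\end{equation}
We obtain $z^\pm_{r+1}$ from the two vectors $z_r^\pm W_{S-r-1}$ by subtracting their entrywise minimum. This minimum has total mass $q_r=N_r-N_{r+1}$. In the leader case $z_r^-$ is carried by bird $0$, and $q_r$ is the positive mass that reaches it.

A set $\cA$ of birds is a \emph{$\xi$-set at $r$} if $|z_r|\ge\xi$ on $\cA$ and both signs occur on $\cA$.

\begin{lemma}\label{lem:spread}
Let $\cA$ be a $\xi$-set at $r$. Then either $q_r\ge c\xi\e_0$, or $\Gamma_{S-r-1}$ has an arc $l\to l'$ with $l\in\cA\cap F$ and $l'\in F\setminus\cA$ such that $\cA\cup\{l'\}$ is a $c\xi\e$-set at $r+1$. Consequently
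\[
q_r+\dots+q_{r+k-|\cA|}\ge c\,\xi\,\e_0\,\e^{k-|\cA|}.
\]
\end{lemma}

\begin{proof}
Split $\cA$ into $\cA^+$ and $\cA^-$ according to sign. One of these misses a given root, so some arc $l\to l'$ leaves it. We may assume it is $\cA^+$; in the leader case this is automatic, as $\cA^-=\{0\}$. Write $W=W_{S-r-1}$. By Lemma~\ref{lem:sample}, $z_r^\pm W\ge c\xi$ on $\cA^\pm$ and $(z_r^+W)(l')\ge c\xi\omega_{ll'}$.

If $l'\in\cA^-$, then $q_r\ge c\xi\e_0$. Otherwise $l,l'\in F$ and $\omega_{ll'}\ge\e$. In that case either $q_r\ge c\xi\e/2$, or the subtraction leaves at least $c\xi\e/2$ on each bird of $\cA\cup\{l'\}$. The last claim follows by iteration, since a set cannot grow beyond $k$ birds.
\end{proof}

Applied to a set of two birds, the lemma gives the usual rate $\e^{k-1}$ in the general case. We show that one can often start with three, because mass that leaves by a long link cannot return quickly.

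\begin{lemma}\label{lem:three}
There are constants $\eta,c_1>0$ and $C_1\ge k$ with the following property. Let $L=\lceil C_1/\e\rceil$. Call $r$ \emph{rich} if there is an $\eta$-set of three birds at $r$, or if $q_r\ge\eta\e_0$. If $N_L\ge1/2$, then at least $c_1L$ of the indices $r<L$ are rich.
\end{lemma}

\begin{proof}
Put $d_r(l,l)=0$ and $d_r(l,l')=\min\{1/\e,\,1/\omega_{ll'}[S-r]\}$ for $l\ne l'$. Since $\alpha<1$, this is a metric and $|d_{r+1}-d_r|\le C$. With $W=W_{S-r-1}$, the mean jump
\[
\jmath(l)=\sum_{l'}W_{ll'}\,d_{r+1}(l,l')
\]
is at most $C$ by Lemma~\ref{lem:sample}. It is at least $c$ if $l\in F$ has an arc to a bird of $F$.

For a nonnegative row vector $p$ let $\Phi_r(p)=\sum_{l,l'}p(l)p(l')d_r(l,l')$. Expand $\Phi_{r+1}(pW)$ according to the two starting birds. When they differ, use the triangle inequality. When they coincide, keep only the terms in which the first does not move. This gives
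\[
\Phi_{r+1}(pW)\ge\Phi_r(p)-C\sum_{l\ne l'}p(l)p(l')+\sum_lp(l)^2W_{ll}\,\jmath(l).
\]
Let $\varphi_r=\Phi_r(z_r^+)+\Phi_r(z_r^-)$, which lies in $[0,2/\e]$. Subtracting a mass $q_r$ lowers each of its two terms by at most $2q_r/\e$. Hence $\varphi_{r+1}-\varphi_r+4q_r/\e\ge-C$ for all $r$.

Let $\eta$ be small and suppose that $r<L$ is not rich. One bird of each sign has $|z_r|\ge1/(2k)$, and all the others have $|z_r|<\eta$. One of the two heavy birds has an outgoing arc. In the leader case this arc does not end at $0$, since that would give $q_r\ge c\e_0$. So the arc lies in $F$, and
\[
\varphi_{r+1}-\varphi_r+4q_r/\e\ge c-C\eta\ge c/2.
\]
Now sum over $r<L$ and use $\sum q_r\le1$. If $g$ indices are rich we obtain $6/\e\ge c(L-g)/2-Cg$. The claim follows for $C_1$ large.
\end{proof}

\begin{proposition}\label{prop:one}
We have $\widehat V[S]\le(1-cL\e_0\e^{k-3})\widehat V[S-2L]$. Hence, on a controlled period $[s_0,s_1]$,
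\[
\sum_{s=s_0}^{s_1}V[s]\le\frac C\e+C\,\frac{\widehat V[s_0]-\widehat V[s_1]}{\e_0\e^{k-3}}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:dual}, the first claim follows from $1-N_{2L}\ge cL\e_0\e^{k-3}$. This is clear if $N_L<1/2$, since $L\e_0\le C$. Otherwise we apply Lemma~\ref{lem:three}. By Lemma~\ref{lem:spread}, each rich $r$ satisfies $q_r+\dots+q_{r+k-3}\ge c\e_0\e^{k-3}$, and we add these inequalities.

For the second claim, cut the period into blocks of length $2L$ and a shorter remainder.
\end{proof}

In the leader case a second estimate limits how fast the followers can spread. For a coordinate $w$ of $v-v_0$ put $M_w=\max_l|w_l|$. Let $\widehat M$ be the sum of the $M_w$ over all coordinates. These quantities are nonincreasing.

\begin{proposition}\label{prop:two}
In the leader case, let $\rho$ be large enough and let $[s_0,s_1]$ be a controlled period during which the diameter of $F$ is at least $\rho/4$. Then
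\[
\sum_{s=s_0}^{s_1}V_F[s]\le\frac C\e+C\,\frac{\widehat M[s_0]-\widehat M[s_1]}{\e_0\e^{k-4}}.
\]
\end{proposition}

\begin{proof}
Fix a coordinate $w$ and a block $[S-3L,S]$. Put $M=M_w[S-3L]$ and $\Lambda=M-M_w[S]$, and let $D[s]$ be the diameter of $\{w_l[s]:l\in F\}$. It suffices to prove
\begin{equation}\label{eq:block}
\sum_{L\le r<2L}D[S-r-k+3]\le\frac{C\Lambda}{\e_0\e^{k-4}}.
\end{equation}
Indeed, we can then add over the coordinates and over values of $S$ spaced by $L$, leaving out at most $CL$ indices.

We may assume that $M>0$ and, changing the sign of $w$ if needed, that $w_i[S]=M_w[S]$ for a follower $i$. Define $z_r$ from this $i$. Then $p_r=z_r+e_0$ is a probability vector. The numbers $u_l=M-w_l$ are nonnegative on the block, $u_0=M$, and
\begin{equation}\label{eq:mart}
\sum_lp_r(l)\,u_l[S-r]=\Lambda\qquad(0\le r\le3L).
\end{equation}
In particular $Q=\sum_{r<3L}q_r=p_{3L}(0)$ is at most $\Lambda/M$.

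Let $c_*$ be a small constant, to be fixed after all the others. As $D\le2M$, inequality~\eqref{eq:block} holds if $Q\ge c_*L\e_0\e^{k-4}$. So assume
\begin{equation}\label{eq:small}
Q<c_*L\e_0\e^{k-4}\le Cc_*\e^{k-4}\le1/2 .
\end{equation}

Cutting at a largest gap, split $F$ into nonempty sets $X$ and $Y$ that are at distance at least $\rho/(4k)$ at time $S$. Since $L\le C\rho^\alpha$ and $\rho$ is large, they are at distance at least $\rho/(8k)$ throughout the block. By Lemma~\ref{lem:sample},
\begin{equation}\label{eq:slow}
p_{r+1}(Y)\ge(1-C\e)p_r(Y)-q_r+(\text{mass passing from $X$ to $Y$}),
\end{equation}
and symmetrically for $X$. Note that $(1-C\e)^{3L}\ge c$.

Call $r<2L$ \emph{costly} if $q_r+\dots+q_{r+k}\ge c_2\e_0\e^{k-4}$, where $c_2\le\eta$ is a small constant. There are at most $CQ/(\e_0\e^{k-4})$ costly indices. Suppose that $r$ is not costly and that two followers have mass at least $c$ at $r$. Apply Lemma~\ref{lem:spread} repeatedly to these two and the leader. For $c_2$ small, its first alternative does not occur until every follower has been included. Thus, for $2\le m\le k-2$,
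\begin{equation}\label{eq:grow}
\begin{gathered}
\text{at $r+m-2$ the set has $m$ followers, each of mass at least $c\e^{m-2}$,}\\
\text{and an arc leads from one of them to the next follower included.}
\end{gathered}
\end{equation}

\emph{Step 1. For some $r<L$, both $p_r(X)$ and $p_r(Y)$ are at least $\eta$.}
Suppose not. By Lemma~\ref{lem:three} and~\eqref{eq:small}, at least $c_1L/2$ indices $r<L$ are rich and not costly. At each of them two followers have mass at least $\eta$, and they lie on the same side. Follow~\eqref{eq:grow} up to the first arc that leads to the other side.

By the pigeonhole principle, and exchanging $X$ and $Y$ if needed, there are one value of $m$ and at least $cL$ indices at which $m$ birds of $X$ have mass at least $c\e^{m-2}$ and a mass at least $c\e^{m-1}$ passes to $Y$. After the first half of these indices,~\eqref{eq:slow} and~\eqref{eq:small} give
\[
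p_r(Y)\ge cL\e^{m-1}-Q\ge c\e^{m-2}.
\]
So at each of the remaining indices the $m$ birds of $X$, one bird of $Y$ and the leader form a $c\e^{m-2}$-set. Lemma~\ref{lem:spread} yields
\[
Q\ge cL\,\e^{m-2}\e_0\,\e^{k-m-2}=cL\e_0\e^{k-4},
\]
which contradicts~\eqref{eq:small} for $c_*$ small.

\emph{Step 2. Proof of~\eqref{eq:block}.}
By Step 1,~\eqref{eq:slow} and~\eqref{eq:small}, each of $X$ and $Y$ contains a bird of mass at least $c$ at every $r\in[L,2L)$. The costly indices contribute at most $CQM/(\e_0\e^{k-4})$ to~\eqref{eq:block}, and $QM\le\Lambda$.

Let $r$ not be costly and put $r'=r+k-4$. By~\eqref{eq:grow}, all the followers but one, say $l'$, have mass at least $c\e^{k-4}$ at $r'$, and one of them has an arc to $l'$. By~\eqref{eq:mart} they satisfy $u_l[S-r']\le\bar u$, where $\bar u=C\Lambda/\e^{k-4}$. Since the diagonal of $W_{S-r'-1}$ is bounded below, they also satisfy $u_l[S-r'-1]\le C\bar u$. Therefore
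\[
D[S-r'-1]\le C\bar u+(u_{l'}[S-r'-1]-\bar u)_+ .
\]
Consider
\[
I_r=\sum_lp_r(l)\,(u_l[S-r]-\bar u)_+\in[0,\Lambda].
\]
By Jensen's inequality, each bird makes a nonnegative contribution to $I_{r+1}-I_r$. At $r'$, the bird with an arc to $l'$ contributes at least $c\e^{k-3}(u_{l'}[S-r'-1]-\bar u)_+$. So the indices that are not costly add at most $CL\bar u+C\Lambda/\e^{k-3}$ to~\eqref{eq:block}. As $L\le C/\e$ and $\e\ge\e_0$, we are done.
\end{proof}

\subsection{Bounded noise}\label{sec:noise}

We turn to the counterexamples. The first lemma separates a steady pull from the noise that accompanies it.

\begin{lemma}\label{lem:noise}
Suppose that $y(t+1)=(1-\lambda_t)y(t)+g_t+H_t$ for $t\ge t'$, where $0<\lambda\le\lambda_t\le1$ and $g_t\ge0$. Then $y=\bar y+\tilde y$, with $\bar y(t')=0$, $g_t\le\bar y(t+1)\le\lambda^{-1}\sup_s g_s$, and
\[
|\tilde y(t)|\le(1-\lambda)^{t-t'}|y(t')|+\sum_{s=t'}^{t-1}|H_s|,
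\qquad
\lambda\sum_{s=t'}^{t}|\tilde y(s)|\le|y(t')|+\sum_{s=t'}^{t-1}|H_s|.
\]
\end{lemma}

\begin{proof}
Let $\bar y$ solve the recurrence with $H=0$ and $\bar y(t')=0$. Then $|\tilde y(t+1)|\le(1-\lambda)|\tilde y(t)|+|H_t|$, which we iterate and sum.
\end{proof}

Let the birds move on a line, with the leader at $x_0(t)=ht$ and $v_0=1$. Give the $n=k-1\ge3$ followers the \emph{ranks} $1,\dots,n$. Ranks will be exchanged from time to time, and subscripts now refer to ranks.

The odd ranks form one \emph{squad} and the even ranks another. Ranks $1$ and $2$ are the \emph{bases} of the squads, and $b(j)\in\{1,2\}$ is the base of rank $j$. For $2\le m\le n$, let $G_m$ be the digraph with arcs
\[
1\to2\to\dots\to m\to0,\qquad 2\to1,\qquad j\to b(j)\quad(3\le j\le n).
\]
It is rooted at the leader.

\begin{definition}
Fix $\theta\in(0,1)$ and $B\ge4$. The flock is \emph{in formation} at time $t$ if
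\begin{itemize}
\item each squad has diameter at most $1$;
\item birds of different squads are at distance between $t^\theta/B$ and $Bt^\theta$;
\item each follower is at distance between $ht/2$ and $2ht$ behind the leader, and has velocity in $[0,1/4]$.
\end{itemize}
\end{definition}

From now on $\e$ and $\e_0$ are numbers within a factor $2$ of $t^{-\alpha\theta}$ and $t^{-\alpha}$. In formation, the weight $a_{jl}=h\psi(|x_j-x_l|)$ is of order $1$ within a squad, of order $\e$ between squads, and of order $\e_0$ towards the leader. Put
\[
y_2=v_2-v_1,\qquad y_j=v_j-v_{b(j)}\quad(3\le j\le n).
\]
For a constant $A$ and $2\le i\le n$, define
\[
U_i=A|y_2|+\sum_{j=3}^n(A^2\e)^{(j-i)_+}|y_j|,\qquad
E_i=\e|y_2|+\sum_{j=3}^n(A^2\e)^{(j-i)_+}|y_j|.
\]
We write $\Delta f(t)=f(t+1)-f(t)$, keeping $\e$ fixed.

\begin{proposition}\label{prop:ladder}
Let $A$ be large enough, and then $t$ large enough. If the flock is in formation at time $t$ and its digraph is $G_m$, then
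\begin{equation}\label{eq:U}
\Delta U_i\le-cE_i+C\e_0\e^{(m-i)_+},\qquad E_i\ge c\e U_i,
\end{equation}
and
\begin{equation}\label{eq:base}
|\Delta v_1|+|\Delta v_2|\le CE_2+C\e_0\mathbf 1_{m=2}.
\end{equation}
\end{proposition}

\begin{proof}
The equations are
\[
\Delta v_1=a_{12}y_2,\qquad\Delta v_2=-a_{12}y_2+f_2,\qquad\Delta v_j=-a_{jb(j)}y_j+f_j\quad(j\ge3).
\]
Here $f_j=a_{j,j+1}(v_{j+1}-v_j)$ for $j<m$, $f_m=a_{m0}(1-v_m)$, and $f_j=0$ for $j>m$. We have $v_3-v_2=y_3-y_2$, and $v_{j+1}-v_j=y_{j+1}-y_j\pm y_2$ for $j\ge3$. This gives~\eqref{eq:base}. With $y_{n+1}=0$ it also gives, for $j\ge3$,
\begin{align*}
\Delta|y_2|&\le-c\e|y_2|+C\e|y_3|+C\e_0\mathbf 1_{m=2},\\
\Delta|y_j|&\le-c|y_j|+C\e\,(|y_{j+1}|+|y_2|+|y_3|)+C\e_0\mathbf 1_{m\in\{2,j\}},
\end{align*}
where the constants do not depend on $A$.

Add these inequalities with the weights $A$ and $\gamma_j=(A^2\e)^{(j-i)_+}\le1$. The coefficient of $|y_2|$ is at most $(nC-cA)\e$. For the other terms use
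\[
A\e\le\gamma_3/A,\qquad \e\gamma_j\le\gamma_{j+1}/A^2,\qquad\gamma_j\le\gamma_3 .
\]
They show that, for $A$ large and $\e$ small, the noise coming from other followers is at most half of the damping. This proves the first inequality in~\eqref{eq:U}. The second is immediate.
\end{proof}

\subsection{Proof of Theorem~\ref{th:disc}}\label{sec:proof}

\noindent{\bf (i) and (ii)}\quad
We use the general case of \S\ref{sec:contr} for (i) and the leader case for (ii). Let $P(t)$ be one plus the diameter of $F$, and suppose that $P$ is unbounded.

For $\rho$ large, let $[0,t_1]$ be the longest initial interval on which $P\le\rho$. Let $t_0$ be the last time in it with $P\le\rho/2$. Then $t_0\to\infty$ as $\rho\to\infty$, so the decreases of $\widehat V$ and $\widehat M$ after $t_0$ are $o(1)$. Also
\begin{equation}\label{eq:travel}
\rho/2-C\le h\sum_{t=t_0}^{t_1}V_F(t).
\end{equation}
Propositions~\ref{prop:one} and~\ref{prop:two} bound such sums once we add over the $\tau$ offsets.

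In (i), Proposition~\ref{prop:one} gives $\rho\le C\rho^\alpha+o(1)\rho^{\alpha(k-2)}$. This is impossible, since $\alpha(k-2)\le1$ and $\alpha<1$.

In (ii), let $R\ge\rho$ be the least value for which $[0,t_1]$ is controlled. By Proposition~\ref{prop:one},
\begin{equation}\label{eq:R}
R\le C+h\sum_{t=0}^{t_1}V(t)\le CR^\alpha\rho^{\alpha(k-3)},
\end{equation}
so $R^{1-\alpha}\le C\rho^{\alpha(k-3)}$. Proposition~\ref{prop:two} and~\eqref{eq:travel} now give
\[
\rho\le C\rho^\alpha+o(1)R^\alpha\rho^{\alpha(k-4)}\le C\rho^\alpha+o(1)\rho^{\kappa},
\qquad \kappa=\frac{\alpha^2(k-3)}{1-\alpha}+\alpha(k-4).
\]
The condition $\kappa\le1$ is equivalent to $\alpha^2+(k-3)\alpha\le1$, that is, to $\alpha\le\mu_k$. So we again have a contradiction.

Thus $P$ is bounded by a fixed $\rho$. In (ii), inequality~\eqref{eq:R} with this $\rho$ and an arbitrary $t_1$ bounds $R$ independently of $t_1$. In both cases the whole time axis is controlled, and Proposition~\ref{prop:one} gives the exponential decay of $V$.

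\medskip\noindent{\bf (iii)}\quad
We start the clock at a large time $t_0$, with $x_0(t)=ht$ and all the followers at rest. Constants do not depend on $t_0$, and $o(\cdot)$ refers to $t_0\to\infty$, uniformly for $t\ge t_0$. The signal will be chosen while following the solution. Once recorded, it is an ordinary function of time.

An example with fewer birds extends to $k$ birds by adding followers that listen only to the leader and to whom nobody listens. If $\alpha>1$, a single follower starting at $0$ suffices. As long as its velocity is at most $1/2$, it has gained at most $\sum_{t\ge t_0}h\psi(ht/2)=o(1)$. Two cases remain, and we choose $\theta$ in each:
\begin{description}
\item[(a)] $n\ge4$ and $\frac1{n-2}<\alpha<1$, with $\theta=1-\alpha$;
\item[(b)] $n=3$ and $\mu_4<\alpha\le1$, with $\frac{1-\alpha}{\alpha}<\theta<\alpha$.
\end{description}
In both,
\begin{equation}\label{eq:sum}
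\alpha+\alpha\theta(n-2)>1.
\end{equation}
Initially each squad occupies a single point. In (a), the squad of rank $n$ is at $t_0^\theta$ and the other is at $0$. In (b), ranks $1$ and $3$ are at $0$ and rank $2$ is at $2t_0^\theta$.

\smallskip
\emph{The signal.}
Fix $\sigma\in(\alpha\theta,\alpha)$. Time is divided into \emph{rounds}. For a round beginning at time $t$ put
\[
\e=t^{-\alpha\theta},\quad\e_0=t^{-\alpha},\quad T=\lceil t^\sigma\rceil,\quad\ell=\lceil\ln^2t\rceil,\quad\delta=T\e_0 .
\]
The round consists of $J$ \emph{turns}, where $J=\lceil1/\e\rceil$ in (a) and $J=1$ in (b). Each turn has three parts.
\begin{enumerate}
\item \emph{Drive.} Use $G_n$ for $T$ steps.
\item \emph{Rest.} Use $G_m$ for $\ell$ steps. Here $m=n-1$, except that $m=n-2$ in the last turn of each round in case (a).
\item \emph{Exchange.} Each bird of rank greater than $m$ exchanges ranks with a leftmost bird of its squad, possibly itself.
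\end{enumerate}
In (b) we will also insert occasional \emph{pushes} between turns. They, and their effect on the turn that follows, are treated in Step~4.

A round lasts $o(t)$ steps. Moreover $\delta=o(1)$ and $\e T\ge t^{\sigma-\alpha\theta}$, so
\begin{equation}\label{eq:scales}
\ell\e_0=o(\e\delta).
\end{equation}

Suppose that the flock first leaves formation at time $\hat t$. Each estimate below uses formation only at earlier times, so all of them hold up to and including $\hat t$. We will see that they put the flock in formation at $\hat t$. Hence $\hat t$ does not exist, and $V\ge3/4$ for ever.

\smallskip
\emph{Step 1. Nearly-alignment.}
We always have $U_i\le C$, and $(1-c\e)^T$ is smaller than every power of $1/t$. So, by~\eqref{eq:U}, $U_i\le C\e_0\e^{n-i-1}$ at the end of any drive. By~\eqref{eq:U} again, during the rest both $U_i$ and the sum of $E_i$ are at most
\begin{equation}\label{eq:rest}
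C\ell\e_0\e^{(m-i)_+}\quad\text{if }i<n,\qquad\qquad C\e_0/\e\quad\text{if }i=n.
\end{equation}

A rank $j>m$ satisfies $\Delta y_j=-a_{jb(j)}y_j-\Delta v_{b(j)}$ during the rest. By Lemma~\ref{lem:noise},~\eqref{eq:base} and~\eqref{eq:rest}, it ends the rest with
\begin{equation}\label{eq:reset}
|y_j|\le(1-c)^\ell+C\ell\e_0\e^{m-2}\le C\ell\e_0\e^{m-2}.
\end{equation}
The exchange increases $U_i$ by at most a constant times this quantity. Indeed, a promoted bird that was not a base does not gain weight in $U_i$, and a change of base shifts each difference by at most $|y_j|$.

So $U_i$ satisfies~\eqref{eq:rest} at the start of the next turn. Let $m'$ denote the value of $m$ in the previous turn, with $m'=n-1$ for the first turn. Summing~\eqref{eq:U} over a whole turn and using~\eqref{eq:scales}, we obtain
\begin{gather}
\sum E_n\le C\delta,\qquad\sum E_i\le C\delta\e^{n-i}+o(\e\delta)\quad(i<n),\label{eq:Ei}\\
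\sum E_2\le C\delta\e^{n-2}+C\ell\e_0\,(\e^{m-2}+\e^{m'-2}).\label{eq:E2}
\end{gather}
Also $U_n\le C\e_0/\e=o(\delta)$ throughout the turn.

\smallskip
\emph{Step 2. The squads stay tight.}
Measure the displacement of a bird during a turn relative to its base. During the drive apply Lemma~\ref{lem:noise} to $y_n$, with $g=a_{n0}(1-v_n)$ and $H=-\Delta v_{b(n)}$. It gives
\[
c_0\delta\le h\sum\bar y_n\le C_0\delta,\qquad\sum|\tilde y_n|=o(\delta).
\]
The constants $c_0$ and $C_0$ involve only weights within a squad and towards the leader, so they do not depend on $B$. The rest adds $o(\delta)$. Thus rank $n$ advances by between $c_0\delta/2$ and $2C_0\delta$ in a turn.

In case (a), ranks $3,\dots,n-2$ move by $o(\e\delta)$ and rank $n-1$ by at most $C\e\delta$, by~\eqref{eq:Ei}. For a lower bound, apply Lemma~\ref{lem:noise} to $y_{n-1}$ during the drive, with
\[
g=a_{n-1,n}\,\bar y_n,\qquad H=a_{n-1,n}(\tilde y_n\pm y_2)-\Delta v_{b(n-1)} .
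\]
Here $g\ge c\e\e_0$ after the first step. The initial value, the sum of $|H|$ and the displacement during the rest are all $o(\e\delta)$. So rank $n-1$ advances by at least $c\e\delta$ in a turn.

Let a \emph{stage} mean a turn for the squad of rank $n$ and, in case (a), a round for the other squad. During a stage, a bird that was leftmost at its start advances by between $c\delta$ and $C\delta$, while the rest of its squad moves by $o(\delta)$. Let $Z^2$ be the sum of the squared distances from the birds of the squad to their mean. A leftmost bird is at least $cZ$ to the left of the mean. So $Z^2$ increases in a stage by at most
\[
-c\delta Z+C\delta^2 .
\]
The new value of $Z$ is therefore at most $\max\{Z,C\delta\}$. Since $Z=0$ initially and displacements within a stage are at most $C\delta$, the squads keep diameter $o(1)$.

\smallskip
\emph{Step 3. The leader escapes and the squads separate.}
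By~\eqref{eq:base},~\eqref{eq:reset} and~\eqref{eq:E2}, the total variation of $v_1$ in a turn, exchange included, is at most a constant times the right side of~\eqref{eq:E2}. The values $m=n-2$ and $m'=n-2$ occur only in (a), and at most once each per round. As $\ell\le\e T$, and $J\ge1/\e$ in (a), the variation in a round is at most $CJT\e_0\e^{n-2}$. By~\eqref{eq:sum}, its sum over all rounds is at most
\[
C\sum_{t\ge t_0}t^{-\alpha-\alpha\theta(n-2)}=o(1).
\]
Since $U_n=o(1)$, all the followers have velocity $o(1)$. These velocities are nonnegative by convexity. So each follower is $(1+o(1))ht$ behind the leader.

In a turn the two bases move relative to each other by at most
\[
h\sum|y_2|\le\frac h\e\sum E_2 .
\]
This is $o(\delta)$ in (a) and at most $C\delta$ in (b). In (a), by Step 2, the distance between the means of the squads therefore grows by between $c_0\delta/(3n)$ and $3C_0\delta$ in each turn. In the same turn $t^\theta=t^{1-\alpha}$ grows by $(\theta+o(1))\delta$. So the ratio of this distance to $t^\theta$ stays between two positive constants that do not depend on $B$. With $B$ chosen large enough the flock is in formation at $\hat t$, and case (a) is proved.

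\smallskip
\emph{Step 4. The pushes.}
In (b) take $B=4$. If $x_2-x_1<t^\theta$ at the end of a turn, we use the rooted digraph
\[
2\to0,\qquad3\to0,\qquad1\to3,\qquad3\to1
\]
until $x_2-x_1\ge2t^\theta$, where $t$ is the time at which this push began. Then the turns resume.

Bird $2$ is closer to the leader than bird $3$, so $a_{20}\ge a_{30}$. During the push
\[
\Delta\Big(v_2-\frac{v_1+v_3}2\Big)=a_{20}(1-v_2)-\frac{a_{30}}2(1-v_3)\in[c\e_0,C\e_0].
\]
Also $\Delta y_3=-2a_{13}y_3+a_{30}(1-v_3)$. The velocity differences among followers are at most $C\e_0/\e$ when the push begins, and $y_3$ keeps such a bound. So after $s$ steps $x_2-x_1$ has grown by an amount between $c\e_0s^2-C\e_0s/\e$ and $C\e_0s^2+C\e_0s/\e$. As $\alpha\theta<(\theta+\alpha)/2<1$, the length of the push is of order $t^{(\theta+\alpha)/2}$, which is $o(t)$.

Put $u=t^{(\theta-\alpha)/2}$, and note that $\e_0/\e\le u$. The push changes each velocity by at most $Cu$. By Lemma~\ref{lem:noise} it changes $x_3-x_1$ by at most $Cu$.

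The next turn starts with $U_i\le Cu$, which adds $Cu$ to our bounds for $U_n$ and $\sum E_i$ in that turn. This adds at most $Cu$ to the changes of $v_1$ and $x_3-x_1$, and at most $Cu/\e=o(t^\theta)$ to that of $x_2-x_1$. The bound of Step~1 at the end of the drive does not depend on how the drive began, so later turns are not affected.

Apart from these effects, $x_2-x_1$ changes by at most $C\delta$ per turn. Up to time $t$ this amounts to at most $C\sum_{s\le t}s^{-\alpha}=o(t^\theta)$, because $\theta>1-\alpha$. It follows that $x_2-x_1$ stays between $t^\theta/2$ and $3t^\theta$, and that the starting times of the pushes grow at least geometrically. Since $\theta<\alpha$, the sum of $u$ over all pushes is $o(1)$. So the pair keeps diameter $o(1)$, the followers keep velocity $o(1)$, and the flock is in formation at $\hat t$. This proves case (b).

\smallskip
Finally, each digraph we have used is rooted at the leader and is kept for at least $\ln^2t_0$ steps. \qed

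\section{Continuous time}

The thresholds for~\eqref{C} are the same. For each signal and initial state the system has a unique absolutely continuous solution. It is global because the velocities stay in their initial convex hull.

\subsection{Statement of the result}

\begin{theorem}\label{th:cont}
Consider the system~\eqref{C} with $k\ge4$. Then statements {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem~\ref{th:disc} hold.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:cont}}

Sample the solution at the times $t_*+s\tau$. Now $W_s$ is the transition matrix of a Markov process that runs backwards through the window with jump rates $\chi_{ij}\psi(\|x_i-x_j\|)$. Its total rate is at most $kK$. Paths with at most one jump give
\[
(W_s)_{ii}\ge e^{-kK\tau},\qquad (W_s)_{ij}\ge e^{-kK\tau}\int\chi_{ij}\,\psi(\|x_i-x_j\|)\,dt ,
\]
where the integral is over the window. The partition in the proof of Lemma~\ref{lem:sample} is crossed at rate at most $C\omega_{ij}[s]$. So that lemma holds.

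The rest of \S\ref{sec:contr} uses only that lemma and the relation $v[s+1]=W_sv[s]$. In~\eqref{eq:travel} and~\eqref{eq:R} the sums over $t$ become integrals, which we bound by integrating Propositions~\ref{prop:one} and~\ref{prop:two} over $t_*\in[0,\tau)$. This proves (i) and (ii).

For (iii), put $h=1$ in the definitions of \S\ref{sec:noise}, read $\Delta$ as $d/dt$, and read sums over time as integrals. The equations in the proof of Proposition~\ref{prop:ladder} are unchanged. An equation $y'=-\lambda y+f$ implies $|y|'\le-\lambda|y|+|f|$ almost everywhere, so~\eqref{eq:U} and~\eqref{eq:base} hold almost everywhere.

In Lemma~\ref{lem:noise} the equation becomes $y'=-\lambda_ty+g+H$, with $\lambda\le\lambda_t\le kK$. By variation of constants the upper bounds remain valid, with $e^{-\lambda}$ in place of $1-\lambda$. The lower bound becomes $\bar y\ge0$ and
\[
\bar y(t)\ge e^{-kK}\inf_{[t-1,t]}g\qquad(t\ge t'+1).
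\]
Hence $\bar y_n\ge c\e_0$ after one unit of time in a drive and, in case (a), $\bar y_{n-1}\ge c\e\e_0$ after two. These are the lower bounds used in Step~2. Steps 1--4 of \S\ref{sec:proof} now apply with the same rules for switching. \qed

\end{document}
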